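\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath,mathrsfs,enumerate}
\usepackage[a4paper,left=2cm,top=3cm,right=2cm,bottom=2cm]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true,allcolors=black}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{thm}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{cor}[definition]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}

\newcommand{\fol}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\hol}{\mathcal H}
\newcommand{\Mol}{\mathscr C}
\newcommand{\RR}{\mathbb R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fk}{\mathfrak k}
\newcommand{\reg}{\mathrm{reg}}
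\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\tr}{tr}

\title[The strong Molino conjecture via harmonic forms]{The strong Molino conjecture via harmonic forms on leaf closures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Singular Riemannian foliations, strong Molino conjecture, Molino sheaf, harmonic forms, Clifford foliations}
\subjclass[2020]{Primary 53C12; Secondary 53C40, 57R30}

\begin{document}

\begin{abstract}
We give a necessary and sufficient homological condition for the Molino sheaf of a complete singular Riemannian foliation to be smooth at a point. We verify it whenever the closure of the infinitesimal foliation is built from polar foliations, compact groups and Clifford systems, which covers every example known to us. This proves the strong Molino conjecture for such foliations, with no assumption of local closedness or infinitesimal polarity, and for all foliations of codimension at most three. The main observation is that a non-closed foliation of a round sphere is cut out on its generic leaf closures by harmonic forms. In particular, it is homogeneous if and only if its closure is. The conjecture in full generality is not settled.
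\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The leaf closures of a complete singular Riemannian foliation $(M,\fol)$ are swept out by a locally constant sheaf $\Mol_\fol$ of transverse Killing fields. P.~Molino constructed this sheaf on the regular locus and extended it continuously across the singular strata \cite[Chapter~6]{molino}. M.~Alexandrino and M.~Radeschi proved that the closures form a singular Riemannian foliation $\overline\fol$ \cite{arclosure}. The \emph{strong Molino conjecture} asks for more, namely that each section of $\Mol_\fol$ be induced by a smooth vector field, also at singular points \cite[p.~215]{molino}, \cite[Section~9.4]{survey}.

Two classes have been treated. For orbit-like foliations the conjecture was proved by F.~Caramello \cite[Theorem~3.4]{caramello}, building on \cite{arflows} and on G.~Schwarz's lifting theorem \cite{schwarz}. For infinitesimally polar foliations it was proved by Caramello and L.~Ribeiro dos Santos \cite{source}, by means of A.~Lytchak's geometric resolution. In both classes the infinitesimal foliations $\fol_x$ have closed leaves, so there are Hausdorff local quotients on which the Molino fields act, and the problem is to lift them. If $\fol_x$ is not closed, there is no such quotient. Moreover, $\fol_x$ then has Molino fields of its own, and these vanish at $x$.

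We show that these last fields are the only possible obstruction, and we study them by Hodge theory on the leaf closures. For a closed infinitesimal foliation $(V,\E)$, let $K(\E)$ be the identity component of the group of linear isometries that map each leaf to itself.

\begin{thmx}[Theorems~\ref{thm linear} and~\ref{thm reduction}]\label{A}
Let $(M,\fol)$ be a complete singular Riemannian foliation and $x\in M$. Let $\fa_x$ be the structural algebra of $\fol_x$, and $L$ a generic leaf of $\overline{\fol_x}$. Then $\Mol_\fol$ is smooth at $x$ if and only if the composition
\[H_1\bigl(K(\overline{\fol_x});\RR\bigr)\longrightarrow H_1(L;\RR)\longrightarrow\fa_x\]
of the orbit map and the period map of $\fol_x|_L$ is surjective.
\end{thmx}

The period map is always surjective, and the first map depends only on the closed foliation $\overline{\fol_x}$. Let $\mathcal K$ be the smallest class of closed infinitesimal foliations which contains the polar ones and those whose generic leaves have $b_1=0$, and which is stable under products, enlargement by compact connected groups of foliated isometries, and composition with Clifford foliations in the sense of Radeschi \cite{clifford}. These operations are described in Section~\ref{section applications}. The class contains all homogeneous closed infinitesimal foliations, and we know of no closed infinitesimal foliation outside it.

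\begin{thmx}[Theorem~\ref{thm main}]\label{B}
Let $(M,\fol)$ be a complete singular Riemannian foliation. Suppose that, for each $x\in M$, either $\fol_x$ is closed or $\overline{\fol_x}\in\mathcal K$. Then $\fol$ satisfies the strong Molino conjecture.
\end{thmx}

The first alternative contains both earlier results. Under the second, nothing is assumed about $\fol_x$ beyond its closure. Hence a counterexample to the conjecture, on any manifold, would require a closed foliation of a round sphere of a new kind. Some cases need no hypothesis on the infinitesimal foliations.

\begin{corx}[Corollary~\ref{cor low}]
The strong Molino conjecture holds if $\codim\fol\leq3$, if $\dim\fol\leq3$, or if $\dim M\leq7$.
\end{corx}

Behind these results is a rigidity property of non-closed foliations of round spheres, which we state for their cones.

\begin{thmx}[Proposition~\ref{prop harmonic}, Theorem~\ref{thm linear} and Corollary~\ref{cor homogeneous}]
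Let $(V,\fol)$ be an infinitesimal foliation. Then:
\begin{enumerate}[(i)]
\item On a generic leaf closure, $\fol$ is the kernel of a harmonic vector-valued one-form.
\item Every element of $K(\overline\fol)$ preserves $\fol$.
\item $\fol$ is homogeneous if and only if $\overline\fol$ is homogeneous.
\end{enumerate}
\end{thmx}

We do not prove the conjecture in general. What is missing is the surjectivity in Theorem~\ref{A} for closures outside $\mathcal K$, if any exist.

Two ingredients come from earlier work. Transport by linearized vector fields around a leaf closure goes back to Molino and is the main tool of \cite{arclosure}; see also the account in \cite[Section~2]{reeb}. The fact that spherical foliations have basic mean curvature is due to Alexandrino and Radeschi \cite{arisometries}, and Lytchak and Radeschi used it to prove algebraicity \cite{lytchakradeschi}.

Section~\ref{section background} collects the facts we quote. Section~\ref{section harmonic} treats infinitesimal foliations, and Section~\ref{section reduction} reduces the general problem to them. Section~\ref{section applications} verifies the homological condition.

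\section{Background}\label{section background}

Throughout, $(M,\fol)$ is a singular Riemannian foliation of a complete connected manifold, and \emph{vertical} means tangent to the leaves. The leaf through $x$ is $\fol(x)$ and its normal space is $\nu_x$. The singular strata have codimension at least two, so the regular locus of any connected open set is dense and connected. A transverse Killing field on such a regular locus is therefore determined by its germ at one point.

An \emph{infinitesimal foliation} is a singular Riemannian foliation of a Euclidean vector space having the origin as a leaf. Its leaves lie in spheres, and it is invariant under homotheties. It is \emph{homogeneous} if its leaves are the orbits of a connected, possibly non-closed, Lie subgroup of the orthogonal group.

Each $x\in M$ has arbitrarily small neighborhoods $O$ with a submersion
\begin{equation}\label{eq pr}
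\pr\colon O\longrightarrow D,\qquad \pr\circ\exp_x=\id,
\end{equation}
onto a ball $D\subset\nu_x$, with connected fibers, such that $\fol|_O$ is the pullback of the infinitesimal foliation $\fol_x$ \cite[Chapter~6]{molino}. The foliation $\fol_x$ is the product of the foliation by points on the directions tangent to the stratum and of a foliation on the normal space of the stratum.

\begin{lemma}\label{lem dense}
A smooth vector field that is vertical on a dense set is vertical.
\end{lemma}

\begin{proof}
Near a small plaque $P$, the squared distance to $P$ is smooth and constant along plaques. The field annihilates this function on a dense set, hence everywhere. Its flow therefore preserves $P$.
\end{proof}

In particular, a vector field or a diffeomorphism is foliated as soon as it is so on an open dense set. Also, two singular Riemannian foliations that agree on an open dense set coincide.

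Let $\hol$ be the holonomy pseudogroup of $\fol|_{M_\reg}$, acting on the local quotients. We use the following facts from \cite[Chapters~5 and~6, Appendix~D]{molino}.

\begin{enumerate}[(M1)]
\item The closure of a regular leaf lies in $M_\reg$. The closure $\overline\hol$ consists of the local isometries whose $1$-jets are limits of $1$-jets of $\hol$, and such convergence is smooth near the source point. Over $M_\reg$, the sections of $\Mol_\fol$ are the transverse Killing fields whose local flows belong to $\overline\hol$. Their values span $T\overline\fol/T\fol$. Each germ in $\overline\hol$ has the form $\exp(s)\circ\eta$, with $\eta\in\hol$ and $s$ an arbitrarily small section.
\item The sheaf extends to a locally constant sheaf on $M$. If $M$ is simply connected, it is constant with Abelian stalk.
\end{enumerate}

\begin{definition}
A smooth vector field \emph{represents} a section $s$ of $\Mol_\fol$ if its class modulo $T\fol$ equals $s$ at all regular points of its domain. The sheaf is \emph{smooth at $x$} if each of its germs at $x$ has a representative near $x$.
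\end{definition}

Representatives are foliated by Lemma~\ref{lem dense}. The strong Molino conjecture states that $\Mol_\fol$ is smooth at every point. We also need three facts on tubes and horizontal geodesics.

\begin{enumerate}[(T1)]
\item Let $B$ be a leaf closure. It is a closed leaf of $\overline\fol$ \cite{arclosure}, so it has a tubular neighborhood $U$ of constant radius \cite[Proposition~16 and Theorem~A]{slice}. The foot point projection $\pi\colon U\to B$ maps leaves to leaves. The linearization along $B$ of a vertical field is vertical and has the same values on $B$, and its flow acts by linear isometries between the fibers of $\nu B$ \cite[Section~2]{arclosure}.
\item Let $\psi_u$ be the flow of a time-dependent vertical field, and let $g_u\colon\nu_x\to\nu_{\psi_u(x)}$ be induced by $d\psi_u$. Then $g_u$ is an isometry, and $\exp(g_uw)\in\fol(\exp w)$ for every $w\in\nu_x$. For small $w$ this is linearization along plaques. It extends to all $w$ because two horizontal geodesics that run through the same leaves for a short time do so for all times \cite[Section~4]{lytchakthorbergsson}.
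\item If $\xi$ is a basic normal field along a small regular plaque $P$, then $p\mapsto\exp_p(t\xi(p))$ has constant rank on $P$, for each $t\in\RR$ \cite{alextoben}.
\end{enumerate}

\section{Harmonic forms and linear Molino fields}\label{section harmonic}

In this section $(V,\fol)$ is an infinitesimal foliation, $K=K(\overline\fol)$, and $\fk$ is the Lie algebra of the compact group $K$, viewed as a space of linear vector fields. By (M2), the global sections of $\Mol_\fol$ form an Abelian Lie algebra $\fa$, the \emph{structural algebra}. We write $X_a$ for the horizontal field on $V_\reg$ in the class $a\in\fa$.

\begin{lemma}\label{lem constant}
Let $X_1,\dots,X_r$ be commuting, pointwise independent Killing fields on a connected Riemannian manifold $(N,\mathrm h)$. If $Z=\sum\varphi_iX_i$ is a Killing field commuting with all $X_j$, then the functions $\varphi_i$ are constant.
\end{lemma}

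\begin{proof}
Commutation gives $X_j\varphi_i=0$. Hence
\[0=(\mathcal L_Z\mathrm h)(\xi,X_j)=\sum_i d\varphi_i(\xi)\,\mathrm h(X_i,X_j)\]
for every vector $\xi$. The Gram matrix is invertible, so $d\varphi_i=0$.
\end{proof}

Let $V_*\subset V_\reg$ be the set of points $p$ at which $a\mapsto X_a(p)$ is injective. The functions $\langle X_a,X_b\rangle$ are constant on leaves, hence on their closures, so $V_*$ is an open union of leaf closures. It is also dense. Indeed, near a point where evaluation has locally maximal rank $r$, Lemma~\ref{lem constant}, applied in a local quotient, expresses all elements of $\fa$ as constant combinations of $r$ of them. Thus $r=\dim\fa$.

We call the leaf closures $L\subset V_*$ \emph{generic}. Each is compact and carries a one-form
\[\theta\in\Omega^1(L;\fa),\qquad \ker\theta=T\fol|_L,\qquad\theta(X_a)=a.\]
This form is closed, since the $X_a$ are foliated and commute modulo $T\fol$. Its group of periods $\Lambda$ is dense in $\fa$. Otherwise, integration would give a nonconstant continuous map $L\to\fa/\overline\Lambda$ that is constant on a dense leaf. In particular, the \emph{period map} $[\theta]\colon H_1(L;\RR)\to\fa$ is surjective.

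The next lemma is essentially contained in \cite{arisometries}. We include a proof to make clear that closedness of the leaves is not needed.

\begin{lemma}\label{lem shape}
If $\xi$ is a basic normal field along a small connected regular plaque $P$, then the shape operators $S_{\xi(p)}$, $p\in P$, all have the same characteristic polynomial.
\end{lemma}

\begin{proof}
For an orthonormal basis $(e_i)$ of $T_pP$, put
\[J_i(t)=e_i+t\nabla_{e_i}\xi,\qquad Q_p(t)=\det\bigl(\langle J_i(t),J_j(t)\rangle\bigr).\]
The Jacobian of the normal exponential map of $P$ at $t\xi(p)$ is $\det(1-tS_{\xi(p)})$. For small $t$ we can also compute it with a defining Riemannian submersion. The normal exponential map covers the exponential map of the local quotient, whose Jacobian $j(t)$ does not depend on $p$. Along the fibers it is the map $p\mapsto p+t\xi(p)$. Therefore
\[\det(1-tS_{\xi(p)})^2=Q_p(t)\,j(t)^2.\]
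It follows that the rational function $\det(1-tS_{\xi(p)})^2/Q_p(t)$ is independent of $p$.

Since $S_\xi$ is symmetric, $\langle J',\tilde J\rangle=\langle J,\tilde J'\rangle$ for all $J,\tilde J$ in the span of the $J_i$. If a nonzero $J$ vanishes at $t_0\in\RR$, then $J=(t-t_0)J'$, and $J'$ is a nonzero vector orthogonal to all $J_i(t_0)$. So the order of $Q_p$ at $t_0$ is twice the dimension of the kernel of the differential of $p\mapsto p+t_0\xi(p)$. By (T3), this is independent of $p$.

The polynomials $\det(1-tS_{\xi(p)})$ thus have the same real roots, with multiplicities. They have no other roots and equal $1$ at $t=0$, so they coincide.
\end{proof}

\begin{prop}\label{prop harmonic}
On each generic leaf closure $L$, the form $\theta$ is harmonic for the induced metric.
\end{prop}

\begin{proof}
The Gram matrix of the fields $X_a$ is constant on $L$. The components of $\theta$ are therefore constant combinations of the forms $\langle X_a,\cdot\rangle$, and it suffices to show that $\operatorname{div}_LX_a=0$.

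Since $a$ is transverse Killing, $\langle\nabla_eX_a,e\rangle=0$ for every horizontal $e$. Only the directions tangent to $\fol$ contribute to the divergence, and
\[\operatorname{div}_LX_a=-\tr S_{X_a},\]
where $S$ is the shape operator of the leaves of $\fol$. By Lemma~\ref{lem shape}, this function is constant on a leaf that is dense in $L$, hence on $L$. Its integral over $L$ is zero, so it vanishes.
\end{proof}

\begin{thm}\label{thm linear}
Let $(V,\fol)$ be an infinitesimal foliation.
\begin{enumerate}[(i)]
\item Every element of $K$ preserves $\fol$.
\item Every $A\in\fk$ represents an element $\mu(A)\in\fa$.
\item For each generic leaf closure $L$, the space $\mu(\fk)$ is the image of
\[H_1(K;\RR)\longrightarrow H_1(L;\RR)\xrightarrow{\ [\theta]\ }\fa.\]
\item An element $a\in\fa$ has a smooth representative near $0$ if and only if $a\in\mu(\fk)$.
\end{enumerate}
\end{thm}

\begin{proof}
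An element $k\in K$ restricts to an isometry of $L$ homotopic to the identity. Then $k^*\theta$ is harmonic and cohomologous to $\theta$, so $k^*\theta=\theta$. Thus $k$ preserves $T\fol$ on $V_*$, and Lemma~\ref{lem dense} gives (i).

By (i), a field $A\in\fk$ is transverse Killing. It is tangent to $\overline\fol$, so on $V_*$ its class is a combination of elements of $\fa$ with variable coefficients. It commutes with $\fa$, because its flow preserves $\theta$. By Lemma~\ref{lem constant} the coefficients are locally constant, and uniqueness of transverse Killing fields gives (ii).

On $L$ we have $\theta(A)=\mu(A)$. As $\theta$ is closed, $\mu$ vanishes on $[\fk,\fk]$. Now $H_1(K;\RR)$ is spanned by the central circle subgroups. If $A$ generates such a subgroup with period one, the integral of $\theta$ over its orbit is $\mu(A)$. This proves (iii).

For (iv), let $Y$ represent $a$ near $0$. It is tangent to the spheres about the origin, so $Y(0)=0$. On $V\setminus\{0\}$, the foliation is the product of its restriction to the unit sphere with the foliation of $(0,\infty)$ by points. Homotheties therefore commute with the holonomy and preserve $a$. Hence $w\mapsto\lambda^{-1}Y(\lambda w)$ represents $a$ for all $\lambda>0$, and so does its limit $A=dY_0$. The linear field $A$ is tangent to $\overline\fol$, by Lemma~\ref{lem dense}. Thus $A\in\fk$ and $\mu(A)=a$. The converse follows from (ii).
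\end{proof}

\begin{cor}\label{cor homogeneous}
An infinitesimal foliation is homogeneous if and only if its closure is homogeneous.
\end{cor}

\begin{proof}
The closures of the orbits of a subgroup of $\operatorname O(V)$ are the orbits of its closure. Conversely, suppose that $K$ is transitive on the leaves of $\overline\fol$. At $p\in V_*$ we then have $T_p\fol=\ker\theta_p=(\ker\mu)\cdot p$. So $\fol$ agrees on $V_*$, and hence everywhere, with the orbit foliation of the connected subgroup whose Lie algebra is $\ker\mu$.
\end{proof}

\section{Reduction to the infinitesimal foliation}\label{section reduction}

We return to $(M,\fol)$ and write $\fa_x$ for the structural algebra of $\fol_x$. Together with Theorem~\ref{thm linear}, the next result proves Theorem~\ref{A}.

\begin{thm}\label{thm reduction}
The sheaf $\Mol_\fol$ is smooth at $x$ if and only if every element of $\fa_x$ is represented by a linear vector field on $\nu_x$.
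\end{thm}

\begin{proof}
Put $V=\nu_x$ and choose $\pr\colon O\to D$ as in \eqref{eq pr}, with $\Mol_\fol$ constant on $O$. Through $\pr$ we identify the local quotients of $O_\reg$ and of $D_\reg$. The transverse metric of $M$ descends to a transverse metric $\mathrm h$ on $D_\reg$, which in general is not the Euclidean one. The leaves of $\fol_x$ that meet $D$ stay in $D$, so the holonomy pseudogroup $\hol_x$ of $\fol_x|_{D_\reg}$ is contained in $\hol$. Consequently $\overline{\hol_x}\subset\overline\hol$ preserves $\mathrm h$, and each $a\in\fa_x$ defines a section of $\Mol_\fol$ over $O$.

If $Y$ represents this section near $x$, then $w\mapsto d\pr\bigl(Y(\exp_xw)\bigr)$ represents $a$ near $0$. By Theorem~\ref{thm linear}(iv), $a$ has a linear representative. This proves one implication.

Assume now that all elements of $\fa_x$ have linear representatives, and let $s\neq0$ be a section of $\Mol_\fol$ over $O$. We regard $s$ as an $\mathrm h$-Killing transverse field on $D_\reg$. Like every transverse field there, it is invariant under $\hol_x$. It suffices to represent $s$ by a smooth field near $0\in D$, since such a field lifts through the submersion $\pr$.

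Let $B=\overline{\fol(x)}$, with tube $\pi\colon U\to B$ as in (T1). Let $W$ be a small neighborhood of $x$ in $B\cap\exp_x(D)$. It is a transversal for $\fol|_B$. For $b\in W$, the map $\lambda_b=d\pr|_{\nu_b}\colon\nu_b\to V$ is an isomorphism, and
\[\chi_b=\pr\circ\exp_b\circ\lambda_b^{-1}\]
is a smooth family of local diffeomorphisms of $V$ with $\chi_b(0)=\pr(b)$. For a linear isometry $g\colon V\to\nu_b$, put
\begin{equation}\label{eq Phi}
\Phi_g=\pr\circ\exp_b\circ g=\chi_b\circ\gamma,\qquad\gamma=\lambda_bg\in\operatorname{GL}(V).
\end{equation}
After shrinking $W$, we can choose a ball $D'\subset D$ about $0$ on which all these maps are embeddings into $D$.

Call $g$ \emph{admissible} if $\Phi_g$ maps $D'_\reg$ into $D_\reg$ and $\Phi_g^*\mathrm h=\mathrm h$. If a linear field $A$ represents an element of $\fa_x$, possibly zero, then $e^A$ is orthogonal and preserves $\mathrm h$. So $ge^A$ is admissible whenever $g$ is.

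The space $\nu_xB$ contains the normal space of the stratum, so we can fix a regular point $v\in D'\cap\nu_xB$ with $y=\exp_xv\in U$. The submanifold $\pi^{-1}(W)$ is transverse to the leaves near $y$. Choose a small transversal $\tau\subset\pi^{-1}(W)$ of $\fol$ through $y$. We identify it with a local quotient of $\fol_x$ at $v$.

\smallskip
\emph{Step 1. The holonomy of a leafwise path $c$ from $y$ to a point of $\tau$ has the form $\Phi_g\circ\eta$, with $g$ admissible and $\eta\in\hol_x$.}

The path stays in $U$, and $\pi\circ c$ is a path in $\fol(x)$ ending at some $b\in W$. By (T1), there is a flow $\psi_u$, $0\leq u\leq1$, of time-dependent linearized vertical fields on $U$ with $\psi_u(x)=\pi(c(u))$. The path $\tilde c(u)=\psi_u^{-1}(c(u))$ is leafwise and lies in $\pi^{-1}(x)$. It is therefore a path in a leaf of $\fol_x$. Let $\eta\in\hol_x$ be its holonomy and $\exp_xv'$ its endpoint, where $v'\in\nu_xB$.

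The map $(u,u')\mapsto\psi_u(\tilde c(u'))$ shows that $c$ is leafwise homotopic to $\tilde c$ followed by the path
\[u\longmapsto\psi_u(\exp_xv')=\exp(g_uv'),\]
with $g_u$ as in (T2). Put $g=g_1$. By (T2), the paths $u\mapsto\exp(g_uw)$ are leafwise for all $w\in D'$, and they depend smoothly on $w$. So near every regular $w$, the map $\Phi_g$ induces the holonomy of the corresponding path. Hence $g$ is admissible, and the case $w=v'$ proves the claim. We record that
\begin{equation}\label{eq same leaf}
\exp_b(gw)\in\fol(\exp_xw)\qquad\text{for all }w\in D'.
\end{equation}

\smallskip
\emph{Step 2. For each small $t$, the germ of $\exp(ts)$ at $v$ has the form $\Phi_{g_t}\circ\eta_t$, with $g_t$ admissible and $\eta_t\in\hol_x$.}

By (M1) and Step~1, the $1$-jet of $\exp(ts)$ is a limit of $1$-jets of maps $\Phi_{g_n}\circ\eta_n$. The base points of the $g_n$ converge in $W$. Passing to a subsequence, the isometries $g_n$ converge to some $g$, and the endpoints of the paths defining $\eta_n$ converge in the compact set $\overline{\fol_x(v)}\subset D'_\reg$. By \eqref{eq same leaf} and (M1), $\Phi_g$ maps regular points to regular points. It preserves $\mathrm h$ by continuity, so $g$ is admissible.

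The $1$-jets of the $\eta_n$ now converge to the $1$-jet of some $\bar\eta\in\overline{\hol_x}$. The isometries $\exp(ts)$ and $\Phi_g\circ\bar\eta$ have the same $1$-jet, hence the same germ. By (M1), $\bar\eta=\exp(a)\circ\eta_t$ with $\eta_t\in\hol_x$ and $a\in\fa_x$ small. By hypothesis, $\exp(a)$ is induced by $e^A$ for a linear representative $A$ of $a$. Take $g_t=ge^A$.

\smallskip
\emph{Step 3. We obtain diffeomorphisms close to the identity that induce the flow of $s$.}

Write $\Phi_{g_t}=\chi_{b_t}\circ\gamma_t$ as in \eqref{eq Phi}, and let $v_t\in\fol_x(v)$ be the endpoint of a path defining $\eta_t$. Cover $D'_\reg$ by countably many simple open sets. The leaf $\fol_x(v)$ meets each of them in countably many plaques, and it has countable fundamental group. So, for uncountably many $t$, the points $v_t$ lie in one plaque and the germs $\eta_t$ equal one germ $\eta$.

An uncountable subset of a second countable space contains one of its accumulation points. Among these values of $t$ we can therefore find $t_0$ and $t_n\neq t_0$ with
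\[(t_n,b_{t_n},\gamma_{t_n},v_{t_n})\longrightarrow(t_0,b_{t_0},\gamma_{t_0},v_{t_0}).\]
We abbreviate the subscript $t_n$ to $n$, and $t_0$ to $0$.

Let $\mathfrak v\subset\mathfrak{gl}(V)$ be the space of linear fields tangent to $\fol_x$, and choose a complement $\mathfrak m$. For large $n$ we can write $\gamma_n=\gamma_0e^{m_n}e^{k_n}$, with $m_n\in\mathfrak m$ and $k_n\in\mathfrak v$ tending to zero. Fix a ball $D''$ about $0$ that contains $v_0$ and is relatively compact in $D'$. For large $n$, the maps
\[\Psi_n=\Phi_{g_0}^{-1}\circ\Phi_{g_n}\circ e^{-k_n}=\Phi_{g_0}^{-1}\circ\chi_{b_n}\circ\gamma_0e^{m_n}\]
are defined on $D''$, converge smoothly to the identity, and preserve $\mathrm h$ on $D''_\reg$.

The map $e^{-k_n}$ induces the identity on a local quotient at $v_0$. There, $\Psi_n$ therefore induces
\begin{equation}\label{eq flow}
\eta\circ\exp\bigl((t_n-t_0)s\bigr)\circ\eta^{-1}=\exp\bigl((t_n-t_0)s\bigr).
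\end{equation}
The equality uses the $\hol_x$-invariance of $s$. All these maps are isometries, so the identity of germs holds on a neighborhood independent of $n$.

\smallskip
\emph{Step 4. We differentiate.}

Put $\delta_n=|\pr(b_n)-\pr(b_0)|+|m_n|$. The field $s$ has nonzero $1$-jet at every regular point. By \eqref{eq flow}, $\Psi_n\neq\id$ for large $n$, and thus $\delta_n>0$. After passing to a subsequence,
\[\delta_n^{-1}\bigl(\pr(b_n)-\pr(b_0),\,m_n\bigr)\longrightarrow(\xi,m)\neq0,\qquad m\in\mathfrak m.\]
The map $\Phi_{g_0}^{-1}\circ\chi_b\circ\gamma_0e^m$ depends smoothly on $(b,m)$. Hence $(\Psi_n-\id)/\delta_n$ converges smoothly on $D''$ to a vector field $Y$. It satisfies $Y(0)=\gamma_0^{-1}\xi$, and it equals the linear field $m$ if $\xi=0$.

Since $\Psi_n^*\mathrm h=\mathrm h$, we have $\mathcal L_Y\mathrm h=0$. So $Y$ is foliated and transverse Killing on $D''_\reg$. By \eqref{eq flow}, the ratios $(t_n-t_0)/\delta_n$ converge to a number $\kappa$, and $Y$ represents $\kappa s$ near $v_0$. By uniqueness it does so on all of $D''_\reg$.

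If $\kappa=0$, then $Y$ is vertical by Lemma~\ref{lem dense}. This forces $Y(0)=0$, hence $\xi=0$, and then $m\in\mathfrak v\cap\mathfrak m=0$, a contradiction. Thus $\kappa\neq0$, and $Y/\kappa$ represents $s$ near $0$.
\end{proof}

Every infinitesimal foliation $(V,\fol)$ occurs at the poles of its suspension, which is a foliation of the unit sphere of $V\oplus\RR$. Theorem~\ref{thm reduction} therefore has the following consequence.

\begin{cor}
The strong Molino conjecture holds for all complete singular Riemannian foliations if and only if it holds for those of round spheres.
\end{cor}

\section{Applications to the strong Molino conjecture}\label{section applications}

\begin{definition}
A closed infinitesimal foliation $(V,\E)$ is \emph{$H_1$-homogeneous} if, for all $p$ in an open dense subset of $V$, the orbit map $K(\E)\to\E(p)$ is surjective on $H_1(\,\cdot\,;\RR)$.
\end{definition}

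This holds trivially if the leaves in an open dense set have $b_1=0$, for instance if they are points. We now treat the other ingredients of the class $\mathcal K$.

If a compact connected group $H\subset\operatorname O(V)$ permutes the leaves of a closed infinitesimal foliation $\E'$, the \emph{enlargement} of $\E'$ by $H$ has as leaves the sets $H\cdot L'$, for $L'\in\E'$.

\begin{prop}\label{prop operations}
Products and enlargements of $H_1$-homogeneous foliations are $H_1$-homogeneous. In particular, closed homogeneous foliations are $H_1$-homogeneous.
\end{prop}

\begin{proof}
For products, use $K(\E_1)\times K(\E_2)\subset K(\E_1\times\E_2)$ and the K\"unneth formula.

For an enlargement $\E$, the map $H\times L'\to H\cdot L'$ has constant rank, since the fields generating $H$ are foliated for $\E'$. It is thus a fiber bundle with compact fibers. Its image on fundamental groups has finite index, so it is surjective on real first homology. Both $H$ and $K(\E')$ lie in $K(\E)$, which proves the claim. Closed homogeneous foliations are enlargements of the foliation by points.
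\end{proof}

\begin{prop}\label{prop polar}
Polar infinitesimal foliations are $H_1$-homogeneous.
\end{prop}

\begin{proof}
A polar infinitesimal foliation is isoparametric, and it splits as a product of a foliation by points and irreducible factors \cite{alexsections,terng}. A factor of codimension one consists of concentric spheres. A factor of codimension at least three is homogeneous \cite{thorbergsson}.

A factor of codimension two is the cone over a family of isoparametric hypersurfaces of a sphere, with $g\in\{1,2,3,4,6\}$ principal curvatures and multiplicities $m_1,m_2$ \cite{munzner}. If $m_1,m_2\geq2$, the hypersurfaces have $b_1=0$ \cite{munzner}. If one multiplicity is $1$, the family is homogeneous. This is due to Cartan for $g\leq3$ \cite{cartan}, to Takagi for $g=4$ \cite{takagi}, and to Dorfmeister and Neher for $g=6$, where $m_1=m_2$ \cite{dorfmeisterneher}. Proposition~\ref{prop operations} completes the proof.
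\end{proof}

A \emph{Clifford system} on $\RR^{2l}$ is a family $C=(P_0,\dots,P_m)$, $m\geq1$, of symmetric endomorphisms with $P_iP_j+P_jP_i=2\delta_{ij}\,\id$. Put
\[\pi_C(w)=\bigl(\langle P_0w,w\rangle,\dots,\langle P_mw,w\rangle\bigr).\]
The fibers of $w\mapsto(|w|,\pi_C(w))$ are the leaves of the \emph{Clifford foliation} $\fol_C$. As in \cite{clifford}, we only consider systems for which these fibers are connected, that is, $l\geq2$ and $l\neq m+1$.

Let $\E_0$ be a closed infinitesimal foliation of $\RR^{m+1}\oplus V'$ for which both summands are saturated. An infinitesimal foliation $\E$ of $\RR^{2l}\oplus V'$ is the \emph{composition} of $\E_0$ with $\fol_C$ if its leaves are the nonempty sets
\[L=\{(w,u):\ |w|=r,\ (\pi_C(w),u)\in L_0\},\qquad r\geq0,\quad L_0\in\E_0.\]
For $V'=0$ these are the composed foliations of \cite{clifford}.

\begin{prop}\label{prop clifford}
If $\E_0$ is $H_1$-homogeneous, so is its composition with $\fol_C$.
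\end{prop}

\begin{proof}
We first show that $\fol_C$ is $H_1$-homogeneous. If $l=m$, its generic leaf is $\mathbb S^{l-1}$. If $l\geq m+2$, it is an $\mathbb S^{l-m-1}$-bundle over $\mathbb S^{l-1}$ \cite{fkm,clifford}. So $b_1=0$ unless $l=m=2$ or $l=m+2$. By the dimensions of Clifford modules, the last equation leaves $(m,l)=(1,3),(2,4),(6,8)$.

For $m\leq2$, the foliation $\fol_C$ is homogeneous \cite{clifford}. For $(m,l)=(6,8)$, the system extends to a system $P_0,\dots,P_8$ on $\RR^{16}$, which defines the Hopf map $\mathbb S^{15}\to\mathbb S^8$. A generic leaf is then an $\mathbb S^7$-bundle over a circle in the last two coordinates. The group $\exp(tP_7P_8)$ commutes with $P_0,\dots,P_6$ and rotates this circle. Its orbits therefore span the first homology of the leaf.

A generic leaf $L$ of $\E$ is a bundle over a generic leaf $L_0$ of $\E_0$, whose fiber $F$ is a generic leaf of $\fol_C$. This gives an exact sequence
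\[H_1(F;\RR)\longrightarrow H_1(L;\RR)\longrightarrow H_1(L_0;\RR)\longrightarrow0.\]
The image of the first map is reached by $K(\fol_C)\subset K(\E)$.

The elements $\exp(tP_iP_j)$ generate an action of $\operatorname{Spin}(m+1)$ on $\RR^{2l}$ for which $\pi_C$ is equivariant. The group $K(\E_0)$ lies in $\operatorname{SO}(m+1)\times\operatorname{SO}(V')$. The identity component of its preimage in $\operatorname{Spin}(m+1)\times\operatorname{SO}(V')$ is a finite cover of $K(\E_0)$, and it acts through $K(\E)$. By hypothesis, its first homology maps onto $H_1(L_0;\RR)$. Hence $H_1(K(\E);\RR)$ maps onto $H_1(L;\RR)$.
\end{proof}

\begin{thm}\label{thm main}
Let $(M,\fol)$ be a complete singular Riemannian foliation and $x\in M$. If $\fol_x$ is closed, or if $\overline{\fol_x}$ is $H_1$-homogeneous, then $\Mol_\fol$ is smooth at $x$. In particular, this holds if $\overline{\fol_x}\in\mathcal K$.
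\end{thm}

\begin{proof}
If $\fol_x$ is closed, then $\fa_x=0$. If $\overline{\fol_x}$ is $H_1$-homogeneous, then both maps in Theorem~\ref{thm linear}(iii) are surjective for a suitable generic $L$. In either case all elements of $\fa_x$ have linear representatives, and Theorem~\ref{thm reduction} applies. By Propositions~\ref{prop operations}, \ref{prop polar} and~\ref{prop clifford}, every member of $\mathcal K$ is $H_1$-homogeneous.
\end{proof}

\begin{cor}\label{cor low}
If $\Mol_\fol$ is not smooth at $x$, then $\codim\fol\geq4$, $\dim\fol\geq4$, and the stratum of $x$ has codimension at least $8$ in $M$.
\end{cor}

\begin{proof}
Let $\fol'$ be the restriction of $\fol_x$ to the normal space $V'$ of the stratum. By Theorem~\ref{thm main}, $\fol'$ is not closed, and its closure is neither polar nor homogeneous.

Infinitesimal foliations of codimension at most two are polar. So $\overline{\fol'}$ has codimension at least three in $V'$, and $\fol'$ has codimension at least four. Singular Riemannian foliations of round spheres of dimension at most three are homogeneous \cite{lowdim}, so $\dim\fol'\geq4$. Thus $\dim V'\geq8$.
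\end{proof}

Local representatives of a section can be glued by any partition of unity. If $M$ is simply connected and the hypothesis of Theorem~\ref{B} holds, all Molino fields thus have global smooth representatives. Then $\fol$ is a singular Killing foliation in the sense of \cite{source}.

\begin{example}
Take a Clifford system with $m\geq3$ odd, and let $\fol_0$ be a linear isometric flow on $\RR^{m+1}$ with rationally independent frequencies. Composing $\fol_0$ with $\fol_C$ as in \cite{clifford} gives a non-closed infinitesimal foliation $\fol$ of $\RR^{2l}$. No foliation having $\fol$ as an infinitesimal foliation at a point is orbit-like or infinitesimally polar. The closure of $\fol$ is the composition of a torus action with $\fol_C$, so Theorem~\ref{thm main} applies at that point.
\end{example}

By Theorem~\ref{thm main}, the full conjecture would follow if every closed infinitesimal foliation were $H_1$-homogeneous. It is enough to consider those whose generic leaves have $b_1\geq2$, since a dense subgroup of a nonzero vector space has rank at least two. We do not know whether this holds.

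\end{document}
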